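\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}
\title{Extending periodic maps and odd order group actions on surfaces over $S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the orientation-preserving periodic maps of a closed orientable surface $\Sigma_g$ which extend to orientation-preserving periodic diffeomorphisms of $S^4$, both for topological and for smooth embeddings $\Sigma_g\to S^4$.

A map extends for some topological embedding if and only if, apart from at most two fixed points, its branching orders take at most two values, and these are coprime. For smooth embeddings there are exactly three families, of which only the first extends over $S^3$, and the maximum order is $2g+2$ for every $g>1$.

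Both classifications are also proved for all groups of odd order. Whenever an extension exists, we construct one which is linear.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\Sigma_g$ is the closed oriented surface of genus $g>1$ and $G$ is a nontrivial finite group. Actions on surfaces and on spheres are smooth, faithful and orientation-preserving. A periodic map is identified with the cyclic action which it generates.

The periodic maps of $\Sigma_g$ which are restrictions of periodic maps of $S^3$ are well understood. Their maximum order is $2g+2$ for even $g$ and $2g-2$ for odd $g$ \cite{WWZZ}. They were classified by Ni, C.~Wang and S.~Wang \cite{NWW}; see \cite{WW1} for the version in which orientations may be reversed.

We consider the corresponding problem in dimension four. Call an action of $G$ on $\Sigma_g$ \emph{extendable} if there are an action of $G$ on $S^4$ and an equivariant topological embedding $\Sigma_g\to S^4$. Call it \emph{smoothly extendable} if the embedding can be chosen smooth. The action on $S^4$ is not assumed to be linear. The problem is to decide which actions have these properties.

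S.~Wang and Z.~Wang \cite{WW2} studied this problem for periodic maps. They showed that the two notions differ: a periodic map of the maximum order $4g+2$ is extendable, but not smoothly extendable. C.~Wang, S.~Wang and Z.~Wang \cite{WWW} considered the least dimension $D_g(f)$ of a sphere in which a periodic map $f$ embeds smoothly and equivariantly, and determined it when the order of $f$ is at least $3g$. To our knowledge, no classification over $S^4$ was known for either kind of embedding. If the extension need not be periodic, the problem is a different one, governed by spin structures; see \cite{WW2}, \cite{WW3}.

The results are arranged as follows.

In Section 2 we determine the extendable actions of cyclic groups and of groups of odd order (Theorem \ref{top}). The answer depends only on the point stabilizers, and not on the rotation angles. In particular every periodic map of prime order is extendable, while some map of order $4$ on $\Sigma_4$ is not.

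In Section 3 we determine the smoothly extendable actions of the same groups (Theorem \ref{smooth}). This gives all periodic maps with $D_g(f)=4$, with no restriction on the order (Corollary \ref{four}). It also gives the maximum order $2g+2$ (Theorem \ref{max}).

Section 4 contains the constructions needed for the existence statements. Each surface is assembled in a quotient $S^4/G$ from explicit spheres and tori.

Non-cyclic groups of even order are not classified here, and neither are orientation-reversing actions.

\medskip
\noindent\textbf{Question 1.} {\it Which actions of non-cyclic groups of even order on $\Sigma_g$ are extendable, and which are smoothly extendable?}
\medskip

Some of the techniques have been used before. For $S^3$, obstructions from Smith theory appear in \cite{WWZZ}. So does the method of building a surface in the quotient and deducing from a surjection of groups that its lift is connected. That a non-smooth embedding can remove an obstruction in $S^4$ was found in \cite{WW2}.

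\section{Extendable actions}

We first recall how an abelian action is described by its quotient. Abelian groups are written additively.

Let an abelian group $G$ act on $\Sigma_g$. The quotient is an oriented surface $S$ of some genus $h$, with a finite set $B=\{x_1,\dots,x_s\}$ of branch points. The covering over $S\setminus B$ has a surjective monodromy
$$\phi:H_1(S\setminus B)\to G.$$
The \emph{valence} $m_i$ of $x_i$ is the value of $\phi$ on a small positive loop around $x_i$. It generates the stabilizer of each point over $x_i$, and it rotates the tangent plane there by $2\pi/n_i$, where $n_i>1$ is its order. We have
\begin{equation}\label{sum}
m_1+\dots+m_s=0.
\end{equation}
The small loops and a standard system of curves $a_1,b_1,\dots,a_h,b_h$ generate $H_1(S\setminus B)$. So the valences and the pairs $(\phi(a_j),\phi(b_j))$ determine the action.

Call a pair $(H_1,H_2)$ of subgroups of an abelian group $G$ \emph{admissible} if $H_1\cap H_2=0$ and both $G/H_1$ and $G/H_2$ are cyclic. Equivalently, $H_j=\ker\chi_j$ for characters $\chi_1,\chi_2:G\to S^1$ such that $(\chi_1,\chi_2)$ is injective. Each $H_j$ is then cyclic. If $G$ is cyclic, admissibility just means that $|H_1|$ and $|H_2|$ are coprime. The two characters define an action
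\begin{equation}\label{linear}
\gamma\cdot(z_1,z_2,t)=(\chi_1(\gamma)z_1,\ \chi_2(\gamma)z_2,\ t)
\end{equation}
on the unit sphere $S^4\subset\C\times\C\times\R$. We call $(0,0,\pm1)$ the poles.

The next lemma says that every action under consideration has the same stabilizers as one of these. It is a standard application of Smith theory; see \cite{CKS} for general finite groups acting on $S^4$. We include a proof.

\begin{lemma}\label{smith}
Suppose that $G$ is cyclic or of odd order, and acts on $S^4$. Then $G$ is abelian, and there is an admissible pair $(H_1,H_2)$ such that:

(a) the stabilizer of every point is $0$, $H_1$, $H_2$ or $G$;

(b) if neither $H_j$ equals $G$, then $G$ has exactly two fixed points;

(c) if $H_j\ne0$, then $A_j=\Fix(H_j)$ is a smooth $2$-sphere, $G$ preserves $A_j$ and its orientation, and only the elements of $H_j$ fix $A_j$ pointwise.
\end{lemma}

\begin{proof}
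An element of prime order $p$ has Lefschetz number $2$, so it has a fixed point. Its fixed set is a submanifold of even codimension, orientable if $p$ is odd. By Smith theory this set has the mod $p$ homology of a sphere \cite[Chapter III]{Br}. Hence it is a $2$-sphere or a pair of points.

We claim that $G$ has a fixed point. For cyclic $G$ this follows from the Lefschetz theorem. A group of odd order is solvable \cite{FT}, so it has a subnormal series $1=G_0\lhd G_1\lhd\dots\lhd G_r=G$ with quotients of odd prime order. Such a quotient fixes either all of a $2$-sphere on which it operates or exactly two points, and it cannot exchange a pair of points. By induction $\Fix(G_i)$ is a $2$-sphere or a pair of points for every $i\ge1$. This proves the claim.

Let $x$ be a fixed point. The derivative at $x$ embeds $G$ in $SO(4)$. If $|G|$ is odd, then $G$ also embeds in $SO(4)/\{\pm1\}=SO(3)\times SO(3)$. Subgroups of odd order of $SO(3)$ are cyclic, so $G$ is abelian. In both cases $T_xS^4$ is the sum of two planes on which $G$ operates by rotations. Let $\chi_1,\chi_2$ be the corresponding characters and put $H_j=\ker\chi_j$. This pair is admissible.

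Now let $P\subset G$ have prime order. Since $G$ is abelian, it preserves $\Fix(P)$. There are two cases.

(I) $P$ lies in neither $H_j$. Then $x$ is isolated in $\Fix(P)$, so $\Fix(P)$ consists of two points. As $G$ fixes one of them, it fixes both.

(II) $P\subset H_j$. Then $\Fix(P)$ is a $2$-sphere $A$ whose tangent plane at $x$ is the plane of $\chi_j$. Thus $G$ preserves the orientation of $A$. An element of $G$ fixes $A$ pointwise exactly when its derivative on $T_xA$ is the identity, that is, when it lies in $H_j$. So $A=\Fix(H_j)$. If the cyclic group $G/H_j$ is nontrivial, its action on $A$ is conjugate to one by rotations. It then has two fixed points and is free elsewhere.

Every nontrivial stabilizer contains some $P$, so (a), (b) and (c) follow.
\end{proof}

\begin{theorem}\label{top}
Suppose that $G$ is cyclic or of odd order. An action of $G$ on $\Sigma_g$ is extendable if and only if $G$ is abelian and has an admissible pair $(H_1,H_2)$ with the following property: apart from at most two points fixed by all of $G$, every point of $\Sigma_g$ has stabilizer $0$, $H_1$ or $H_2$.

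In that case the action on $S^4$ can be chosen linear.
\end{theorem}

\begin{proof}
An equivariant embedding preserves stabilizers, so the condition is necessary by Lemma \ref{smith}.

Conversely, suppose that it holds. Choose characters with kernels $H_1,H_2$ and let $G$ act on $S^4$ by (\ref{linear}). Example 4.2 constructs at most two disjoint spheres in $S^4/G$ which together carry the valences of the given action. Lemma \ref{assemble} below then gives the embedding.
\end{proof}

\begin{corollary}\label{cyclic}
A periodic map of $\Sigma_g$ is extendable if and only if, after at most two fixed points are discarded, the orders of the remaining branch points take at most two values, which are coprime if there are two.
\end{corollary}

Thus every map of prime order is extendable. So is a map of order $4g+2$, whose branching orders are $2$, $2g+1$ and $4g+2$; this case is due to \cite{WW2}. On the other hand, consider the action of $\Z_4$ with $h=0$ and valences $1,1,1,3,2$. It has genus $4$, four fixed points and a branch point of order $2$, so it is not extendable for any embedding.

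It remains to state the lemma used above, which will also serve in Section 3. Fix an action (\ref{linear}) and let $\pi:S^4\to X=S^4/G$ be the projection. Let $X^\circ$ be the image of the set of points with trivial stabilizer. It is a connected smooth $4$-manifold, and $\pi$ defines a monodromy $\Phi:H_1(X^\circ)\to G$.

A \emph{block} is an oriented topological $2$-sphere $R\subset X$ such that
\begin{itemize}
\item $R\setminus X^\circ$ is finite and $R\cap X^\circ$ is a smooth submanifold;
\item $\pi^{-1}(R)$ is a closed surface, possibly disconnected, which meets $\{z_2=0\}$ in finitely many points.
\end{itemize}
The valences of $R$ are the values of $\Phi$ on small positive loops around the points of $R\setminus X^\circ$. The block is \emph{smooth} if $\pi^{-1}(R)$ is a smooth submanifold of $S^4$.

\begin{lemma}\label{assemble}
Let an abelian group $G$ act on $\Sigma_g$. Suppose that for some action (\ref{linear}) there is a family of disjoint blocks, possibly empty, whose valences taken together are $m_1,\dots,m_s$. Then $\Sigma_g$ embeds equivariantly in this $S^4$. If the blocks are smooth, the embedding can be chosen smooth.
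\end{lemma}

\begin{proof}
By Example 4.1 there are smooth tori $T_1,\dots,T_h\subset X^\circ$, disjoint from each other and from the blocks, such that $T_j$ has a basis of curves $a_j',b_j'$ with
$$\Phi(a_j')=\phi(a_j),\qquad \Phi(b_j')=\phi(b_j).$$
Orient $T_j$ so that $a_j'\cdot b_j'=1$. Since $g>1$, there is at least one torus or block.

We join all these surfaces by tubes. A surface does not separate $X^\circ$. So any two components are joined by an arc in $X^\circ$ whose interior misses all the surfaces and whose ends miss the chosen curves. Thicken the arc to a copy of $D^2\times I$ meeting the surfaces exactly in $D^2\times\partial I$, and replace these two discs by $\partial D^2\times I$. The normal bundle of the arc has rank three, and the space of $2$-frames in $\R^3$ is connected. Hence the tube can be chosen to respect the orientations. Repeating this gives the oriented connected sum $S'\subset X$ of all the blocks and tori.

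Choose an orientation-preserving homeomorphism $S\to S'$ taking $a_j,b_j$ to $a_j',b_j'$, and taking $B$ to $S'\setminus X^\circ$ with matching valences. It pulls $\Phi$ back to $\phi$. It therefore lifts to an equivariant homeomorphism between the coverings of the punctured surfaces. In particular $\pi^{-1}(S')$ is connected, because $\phi$ is onto (compare \cite[Lemma 2.2]{WWZZ}). Filling in the punctures gives an equivariant homeomorphism $\Sigma_g\to\pi^{-1}(S')$.

If the blocks are smooth, then so is $\pi^{-1}(S')$. We can then take $S\to S'$ to be a diffeomorphism of orbifolds, and its lift is a diffeomorphism.
\end{proof}

\section{Smoothly extendable actions and the maximum order}

For a smooth embedding the rotation angles matter, because the surface meets the spheres $A_j$ of Lemma \ref{smith} transversely. In the next statement the number of pairs of each kind may be zero, and the genus $h$ of the quotient is arbitrary.

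\begin{theorem}\label{smooth}
Suppose that $G$ is cyclic or of odd order, and put $n=|G|$. An action of $G$ on $\Sigma_g$ is smoothly extendable if and only if $G$ is abelian and the list of valences has one of the following forms:

(1) pairs $\{u_1,-u_1\}$ and pairs $\{u_2,-u_2\}$, where $(\langle u_1\rangle,\langle u_2\rangle)$ is an admissible pair of subgroups;

(2) $w,-w$ together with pairs $\{dw,-dw\}$, where $w$ generates $G$, $d$ divides $n$, and $1<d<n$;

(3) $w,w,-2w$ together with pairs $\{2w,-2w\}$, where $w$ generates $G$ and $n\ge4$ is even.

In each case the action on $S^4$ can be chosen linear.
\end{theorem}

In (1) we allow $u_j=0$, and then there are no pairs of that kind.

\begin{proof}
Suppose that $\Sigma_g\subset S^4$ is a smooth invariant surface, and take $H_j$ and $A_j$ from Lemma \ref{smith}.

Let $H_j\ne0$. Orient $A_j$, and hence its normal bundle for an invariant metric. Since $A_j$ is connected, one generator $u_j$ of $H_j$ rotates every normal plane by $2\pi/|H_j|$. At a point $y\in\Sigma_g\cap A_j$ the group $H_j$ operates on $T_y\Sigma_g$ faithfully by rotations. So $T_y\Sigma_g$ is an invariant plane with no nonzero fixed vector, and it must be the normal plane of $A_j$.

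Thus the intersection is transverse and has a sign $\epsilon(y)=\pm1$. This sign is constant on $G$-orbits, since $G$ preserves the orientations of $S^4$, $\Sigma_g$ and $A_j$. If the stabilizer of $y$ is $H_j$, its valence is $\epsilon(y)u_j$. Finally, $H_2(S^4)=0$ gives
\begin{equation}\label{int}
\sum_{y\in\Sigma_g\cap A_j}\epsilon(y)=0.
\end{equation}
We distinguish three cases.

\medskip
(I) Either $G$ has no fixed point on $\Sigma_g$, or some $H_j$ equals $G$.

For each $H_j\neq0$, all points of $\Sigma_g\cap A_j$ have stabilizer $H_j$. Their orbits therefore have the same size. By (\ref{int}) there are as many positive as negative orbits, and the valences have the form (1).

\medskip
(II) $G$ has a fixed point on $\Sigma_g$, and $H_1=H_2=0$.

By Lemma \ref{smith} all branch points come from fixed points, and there are at most two. By (\ref{sum}) the valences are $w,-w$ for a generator $w$ of $G$. This is the form (1) with $u_1=w$ and $u_2=0$.

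\medskip
(III) $G$ has a fixed point $y$ on $\Sigma_g$, neither $H_j$ equals $G$, and, say, $H_1\ne0$.

The group $G$ is cyclic, as it rotates $T_y\Sigma_g$ faithfully. We first show that $H_2=0$. Otherwise $y\in A_1\cap A_2$. Since $H_1\cap H_2=0$, the group $H_1$ rotates $T_yA_2$ faithfully. So $T_yA_2$ is the normal plane of $A_1$, which is $T_y\Sigma_g$. Then $H_2$ is trivial on $T_y\Sigma_g$, contrary to faithfulness.

Put $d=[G:H_1]$, so that $1<d<n$. If $w$ is the valence at a fixed point $y$, then $dw$ rotates $T_y\Sigma_g$ by $2\pi/|H_1|$. Hence
\begin{equation}\label{pole}
dw=\epsilon(y)u_1.
\end{equation}
Let $e$ be the sum of the signs of the fixed points on $\Sigma_g$. Let $k$ be the sum of the signs of the other orbits in $\Sigma_g\cap A_1$, each orbit counted once. Then (\ref{int}) reads
$$e+dk=0.$$
As $d>1$, we have $e\ne\pm1$. So there are exactly two fixed points, with valences $w,w'$ say, and (\ref{sum}) reads
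$$w+w'+ku_1=0.$$

If $e=0$, then $k=0$ and $w'=-w$. By (\ref{pole}) the valences have the form (2).

If $e\ne0$, orient $A_1$ so that $e=2$. Then $d=2$ and $k=-1$. By (\ref{pole}) we have $u_1=2w$, and therefore $w'=w$. The valences have the form (3).

\medskip
For the converse, by Lemma \ref{assemble} it suffices to find disjoint smooth blocks with the given valences.

In case (1), choose characters $\chi_j$ with kernels $H_j=\langle u_j\rangle$. Then $\chi_2(u_1)$ is a primitive root of unity of order $|H_1|$. Every unit modulo $|H_1|$ lifts to a unit modulo $|G/H_2|$. So, replacing $\chi_2$ by a power with the same kernel, we can arrange $\chi_2(u_1)=e^{2\pi i/|H_1|}$. In the same way we arrange $\chi_1(u_2)=e^{2\pi i/|H_2|}$. Example 4.3 now provides one block for each pair.

In cases (2) and (3), take
\begin{equation}\label{model}
\chi_1(w)=e^{2\pi i/d},\qquad \chi_2(w)=e^{2\pi i/n},
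\end{equation}
with $d=2$ in case (3). Example 4.4 provides a block with valences $w,-w$, and Example 4.5 one with valences $w,w,-2w$. Here $H_1=\langle dw\rangle$ and $\chi_2(dw)=e^{2\pi i/|H_1|}$. So Example 4.3 again provides the remaining pairs.
\end{proof}

By \cite[Theorem 1.4]{NWW}, a periodic map extends over $S^3$ exactly when its valences have the form (1). In that form two distinct branching orders are coprime, whereas $n$ and $n/d$ are not. We obtain:

\begin{corollary}\label{four}
A periodic map $f$ of $\Sigma_g$ has $D_g(f)=4$ if and only if its valences have the form (3), or the form (2) with at least one pair $\{dw,-dw\}$.
\end{corollary}

\begin{theorem}\label{max}
For every $g>1$, the maximum order of a smoothly extendable periodic map of $\Sigma_g$ is $2g+2$.
\end{theorem}

\begin{proof}
Let $n$ be the order. We use the Riemann--Hurwitz formula
$$2g-2=n(2h-2)+\sum_{i=1}^s\Big(n-\frac n{n_i}\Big).$$
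If $h\ge2$, then $n\le g-1$. If $h=1$, then $s>0$ because $g>1$, and so $s\ge2$ by (\ref{sum}). This gives $n\le2g-2$.

Let $h=0$. Then the valences generate $G$, and we go through Theorem \ref{smooth}.

In case (1) with pairs of both kinds, of orders $p,q\ge2$, we have $n=pq$ and $g\ge(p-1)(q-1)$. Hence $2g+2-n\ge(p-2)(q-2)\ge0$. With pairs of only one kind, all branching orders equal $n$. There are at least two pairs since $g>0$, so $g\ge n-1$.

In case (2) there is at least one pair $\{dw,-dw\}$ since $g>0$. Hence $g\ge n-d\ge n/2$.

In case (3) we have $g\ge n/2-1$, with equality when there are no further pairs.

So $n\le2g+2$ in all cases, and case (3) attains this value for every $g$.
\end{proof}

\section{Explicit surfaces in $S^4/G$}

In this section $G$ is abelian and acts on $S^4$ by (\ref{linear}), and $H_j=\ker\chi_j$. The equator $S^3=\{t=0\}$ contains the circles
$$C_1=S^3\cap\{z_2=0\},\qquad C_2=S^3\cap\{z_1=0\}.$$
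The points of $C_j$ have stabilizer $H_j$, and the action on the rest of $S^3$ is free.

\medskip
\noindent\textbf{Example 4.1} Given $p,q\in G$ and finitely many blocks, we construct a smooth torus in $X^\circ$, disjoint from the blocks, which has a basis with monodromies $p,q$.

Regard $G$ as a subgroup of $T=S^1\times S^1=\R^2/\Z^2$ by means of $(\chi_1,\chi_2)$. Then $T/G=\R^2/\Lambda$ for a lattice $\Lambda$ with $\Lambda/\Z^2=G$. The set $\{z_1z_2\ne0\}\subset S^4$ is equivariantly $T\times D$, where $D$ is the open disc of triples $(|z_1|,|z_2|,t)$. Its image in $X^\circ$ is $(T/G)\times D$.

The preimages of the blocks meet $\{z_2=0\}$ in finitely many points. So they miss a neighborhood of some circle $\{z_2=0,\ t=t_0\}$ with $|t_0|<1$. This neighborhood contains $T\times D'$ for a small disc $D'\subset D$.

Choose linearly independent lifts $P,Q\in\Lambda$ of $p,q$, and consider the finite covering
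$$c:\R^2/\langle P,Q\rangle\longrightarrow\R^2/\Lambda.$$
Write its source as $S^1\times S^1$, with coordinates $(\xi,\eta)$. The deck transformations are multiplications by finitely many pairs $(\delta_1,\delta_2)$. Put $\theta(\xi,\eta)=\xi+\varepsilon\eta$. For small $\varepsilon>0$ and every nontrivial deck transformation,
$$\theta(\delta_1\xi,\delta_2\eta)-\theta(\xi,\eta)=(\delta_1-1)\xi+\varepsilon(\delta_2-1)\eta\ne0.$$
Identify $D'$ with a large disc in $\C$. Then $(c,\theta)$ is a smooth embedding into $(T/G)\times D'$, and the curves $P,Q$ have monodromies $p,q$. Disjoint subdiscs of $D'$ give any finite number of disjoint tori.

\medskip
\noindent\textbf{Example 4.2} Let $m_1,\dots,m_s$ be the valences of an action which satisfies the condition of Theorem \ref{top} for $(H_1,H_2)$. We construct blocks carrying these valences.

Say that $m_i$ has \emph{type $j$} if it generates $H_j$, and call it \emph{exceptional} if it has neither type. There are at most two exceptional valences, and they generate $G$.

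Put $L=S^3/G$ and $L^\circ=(S^3\setminus(C_1\cup C_2))/G$. The complement of the poles in $X$ is $L\times(-1,1)$. Since $S^3\setminus(C_1\cup C_2)$ is connected, every element of $G$ is the monodromy of an oriented knot in $L^\circ$. We use two kinds of discs.

(i) Let $K\subset L^\circ$ be a knot whose monodromy generates $G$. Then $K\times[t_0,1)$, together with the north pole, is a disc. The preimage of $K$ in $S^3$ is a single knot. So the preimage of the disc is the cone on that knot, which is again a disc. The same holds at the south pole.

(ii) For $H_j\ne0$, a \emph{$j$-ball} $U\subset L$ is the image of a small round ball centered on $C_j$. Thus $U=B^3/H_j$, where $H_j$ rotates $B^3$ about a diameter, and the monodromy maps $\pi_1(U\cap L^\circ)=\Z$ onto $H_j$. Let $K\subset U\cap L^\circ$ be a knot whose monodromy generates $H_j$. Write $\tau x$ for radial contraction towards the center. Then
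$$\{(\tau x,\ t_0\pm(1-\tau)/4)\mid x\in K,\ 0\le\tau\le1\}$$
is an embedded disc. It lies in $L^\circ\times(-1,1)$ except for its vertex. The preimage of $K$ in $B^3$ is a single knot, so the preimage of this disc in $S^4$ consists of $[G:H_j]$ disjoint discs.

Suppose first that some valence is exceptional, and call it $m_s$. By (\ref{sum}), $s\ge2$. For each $i<s$ choose an oriented knot $K_i\subset L^\circ$ with monodromy $m_i$, as follows. If there is a second exceptional valence, choose its knot first. For each $m_i$ of type $j$, choose $K_i$ in a $j$-ball $U_i$. Take these balls disjoint from each other and from the knot already chosen.

Cap each $K_i\times\{0\}$ from below, using (i) for the exceptional valence and (ii) for the others. The discs are disjoint. Orient them so that their boundaries are the $K_i$.

Next join $K_1,\dots,K_{s-1}$ into one knot $K$ by $s-2$ disjoint bands in $L^\circ$ which respect the orientations. The trace of these band moves is a planar surface in $L^\circ\times[0,1/4]$. Together with the lower caps it forms a disc. Its boundary $K\times\{1/4\}$ has monodromy
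$$m_1+\dots+m_{s-1}=-m_s.$$
This generates $G$, so we can cap $K$ from above by (i). After rounding the corners in $X^\circ$ we have a block with valences $m_1,\dots,m_s$.

Suppose now that no valence is exceptional. By (\ref{sum}), the sum of the valences of type 1 lies in $H_1\cap H_2=0$. So the valences of each type have sum zero. For each type $j$ which occurs, carry out the construction above for the valences of that type alone. Choose all the $U_i$ and all the bands inside one $j$-ball $U$, and cap the final knot from above by (ii) in $U$. If both types occur, take the two balls $U$ disjoint. This gives at most two disjoint blocks with the required valences.

\medskip
\noindent\textbf{Example 4.3} Let $H_1\ne0$, and let $u\in H_1$ satisfy $\chi_2(u)=e^{2\pi i/|H_1|}$. Take a small round $2$-sphere in $S^3$ centered at a point of $C_1$. It is invariant under $H_1$ and disjoint from its other translates. The element $u$ rotates it through $2\pi/|H_1|$ about its two intersection points with $C_1$. So its image in $X$ is a smooth block with valences $u,-u$.

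The same construction works on $C_2$, with the indices exchanged. By varying the centers we obtain any number of disjoint blocks of both kinds. Those on $C_1$ can also be chosen to miss any given block, since the preimage of a block meets $C_1$ in a finite set.

\medskip
\noindent\textbf{Example 4.4} Take the action (\ref{model}). The generator $w$ rotates the sphere $\{z_1=0\}$ through $2\pi/n$ about the poles. This sphere meets $\{z_2=0\}$ only at the poles. Its image in $X$ is a smooth block with valences $w,-w$.

\medskip
\noindent\textbf{Example 4.5} Take the action (\ref{model}) with $d=2$ and $n=2k\ge4$, so that
$$w\cdot(z_1,z_2,t)=(-z_1,\ e^{\pi i/k}z_2,\ t).$$
Write $z_1=x+iy$. In the invariant $3$-sphere $\{y=0\}$, put
$$Y=\{\operatorname{Re}(z_2^k)=2xt\}.$$
Both sides of the equation change sign under $w$, so $Y$ is invariant.

With $v=x+it$ the equation becomes $\operatorname{Re}(z_2^k+iv^2)=0$. So $Y$ is the union of two opposite pages of the Milnor fibration of $z_2^k+iv^2$. These pages are connected and have first Betti number $k-1$ \cite{Mi}. Hence $Y$ is a smooth connected orientable surface with $\chi(Y)=2(2-k)=4-n$.

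The points of $Y$ with nontrivial stabilizer are those with $z_2=0$, and for them $xt=0$. They are the two poles, which are fixed, and the two points $x=\pm1$, which form one orbit. At each pole the tangent plane of $Y$ is the $z_2$-plane. So $w$ preserves the orientation of $Y$, and each pole has valence $\pm w$. The Riemann--Hurwitz formula gives
$$4-n=n\,\chi(Y/G)-2(n-1)-(n-2),$$
so $Y/G$ is a sphere.

Orient $Y$ so that the north pole has valence $w$. The three valences are nonzero and have sum zero. The south pole therefore has valence $w$, and the third point has valence $-2w$. Thus $Y/G$ is a smooth block with valences $w,w,-2w$.

For $k=g+1$ the surface $Y$ has genus $g$ and realizes the maximum order in Theorem \ref{max}. It lies in an invariant $3$-sphere, but $w$ reverses the orientation of that sphere. Extensions of this kind over $S^3$ are among those studied in \cite{WW1}.

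\begin{thebibliography}{WWZZ}

\bibitem[Br]{Br} G. E. Bredon, {\it Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem[CKS]{CKS} W. Chen, S. Kwasik, R. Schultz, {\it Finite symmetries of $S^4$}, Forum Math. 28 (2016).

\bibitem[FT]{FT} W. Feit, J. G. Thompson, {\it Solvability of groups of odd order}, Pacific J. Math. 13 (1963), 775--1029.

\bibitem[Mi]{Mi} J. Milnor, {\it Singular Points of Complex Hypersurfaces}, Ann. of Math. Studies 61, Princeton University Press, 1968.

\bibitem[NWW]{NWW} Y. Ni, C. Wang, S. Wang, {\it Extending periodic automorphisms of surfaces to 3-manifolds}, arXiv:2003.11773.

\bibitem[WW1]{WW1} C. Wang, W. Wang, {\it Extendable periodic automorphisms of closed surfaces over the 3-sphere}, arXiv:2111.06542.

\bibitem[WW2]{WW2} S. Wang, Z. Wang, {\it Extending periodic maps on surfaces over the 4-sphere}, arXiv:2212.13050.

\bibitem[WW3]{WW3} W. Wang, Z. Wang, {\it Extendability over the 4-sphere and invariant spin structures of surface automorphisms}, arXiv:2310.05783.

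\bibitem[WWW]{WWW} C. Wang, S. Wang, Z. Wang, {\it Embedding periodic maps of surfaces into those of spheres with minimal dimensions}, arXiv:2408.13749.

\bibitem[WWZZ]{WWZZ} C. Wang, S. Wang, Y. Zhang, B. Zimmermann, {\it Extending finite group actions on surfaces over $S^3$}, arXiv:1209.1158.

\end{thebibliography}

\end{document}
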